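# Generic multistability in sparse phase-repulsive networks of oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small networks suggest that identical oscillators with phase-repulsive coupling generally have several final frustration states. We prove this for sparse random graphs, and show that the threshold for multistability is mean degree $c=1$. For every $c>1$, the giant component of the Erdős–Rényi graph has, with high probability, superpolynomially many stable states and an unbounded number of different total frustrations. For $1<c<2.15$ the number of states is exponential in the network size, which is the largest possible order. The superpolynomial bound also holds after randomly subdividing the links of any network with a linear number of independent cycles. The proofs need no description of the frustrated ground state.

## I. Introduction

A network of interacting oscillators may settle into different collective states from different initial conditions. Repulsive coupling is a natural source of this multistability. Each link prefers its two oscillators to be in antiphase, and odd cycles prevent all links from being satisfied at once. The resulting energy is that of the antiferromagnetic XY model [1], and also of the rank-two relaxation of the maximum cut problem [2].

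Levnajić [3] introduced link frustration as a description of the final states of such networks. Numerically, he found two values of the total frustration on 11 of the 112 connected six-node networks. He found twelve states on a 20-node network, and about fifty or more on some sparse Erdős–Rényi graphs with 40 nodes. He concluded that phase-repulsive networks are multistable in general. Cavity calculations for disordered XY models on sparse random graphs point to glassy behavior at zero temperature [4]. We know of no proof that a large random phase-repulsive network has even two values of the total frustration with high probability.

More is known for attractive coupling. Taylor [5] obtained exponentially many stable states by attaching rings to a tree. States in which every link is within $\pi/2$ of its preferred phase difference are classified by winding numbers and cycle flows [6–9]. Ferguson [8] counted them asymptotically on a fixed network whose links are finely subdivided. Random graphs synchronize globally as soon as they are connected [10,11], while random cubic graphs have a stable non-synchronized state [12,13]. These constructions of stable states keep every link close to its preferred phase difference. In a repulsive network this cannot be assumed: some links may be strongly frustrated, and even the ground state is unknown.

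In this paper we prove that sparse random phase-repulsive networks are multistable at every supercritical mean degree, and we bound the number of their states. As in [5–9], the states differ in how the phase winds along long paths. The difficulty is to show that the frustrated remainder of the network does not let these paths unwind. We give two arguments. The first works at every mean degree, and shows that the ground state resists rotating the ends of many long paths. The second adds a weak cycle flow to the energy, and gives exponentially many states at moderate mean degree.

Section II defines the model and states the results. Section III treats random subdivisions of an arbitrary network. Section IV treats Erdős–Rényi graphs, and Section V discusses what remains open.

## II. The model and basic properties

We use the model of [3]. A network $G$ has $N$ nodes, $L$ links and degrees $k_i$. Its phases evolve by

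$$\dot\varphi_i=-\frac1{k_i}\sum_{j\sim i}\sin(\varphi_j-\varphi_i).\tag{1}$$

The frustration of a link is $f_{ij}=1+\cos(\varphi_j-\varphi_i)$, and the total frustration $F$ is its average over the links. We work with

$$H=LF=\sum_{\text{links}}f_{ij},\qquad \Phi=\min H .$$

Equation (1) is the gradient system $\dot\varphi_i=-k_i^{-1}\partial H/\partial\varphi_i$. Loops and multiple links are allowed in intermediate steps.

**Frustration states.** Stable equilibria can form continua [3,14]. We therefore call a nonempty compact connected set $W$ of configurations a *frustration state* if $H$ is constant on $W$ and strictly larger on the rest of some neighborhood of $W$. Let $M(G)$ be the number of states, and $Q(G)$ the number of different values that $F$ takes on them.

In the variables $(\cos\varphi_i,\sin\varphi_i)$, the equilibria form a real algebraic set defined by quadratic equations. The function $H$ is constant on each of its finitely many components, and every state is such a component. Milnor's bound [15], $k(2k-1)^{n-1}$ components for equations of degree at most $k$ in $n$ variables, gives

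$$M(G)\le 9^N.\tag{2}$$

Since $H$ has finitely many critical values, LaSalle's principle shows that each state attracts a neighborhood of itself. Every state is thus reached from a positive fraction of initial phases.

**Lemma 1.** *Let $\Omega$ be an open set of configurations. If the set of minimizers of $H$ on $\Omega$ is nonempty and compact, then each of its components is a frustration state.*

*Proof.* This set is open and closed in a level set of $H$. The level set is algebraic, so it has finitely many components. Each component of the set of minimizers therefore has a neighborhood in $\Omega$ containing no other minimizer. ∎

Attaching trees to a network changes neither $M$ nor $Q$. The phase differences along the tree links are independent coordinates, and each equals $\pi$ in every state. In particular, a tree has exactly one state.

**Chains.** Let $B$ be a multigraph, called the *backbone*. Replace each edge $e$ by a path of $\ell_e\ge1$ links, called a *chain*, running from $e^-$ to $e^+$.

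The *twist* of a link from $i$ to $j$ is $x=\varphi_j-\varphi_i-\pi$, taken in $(-\pi,\pi]$. Its frustration is $1-\cos x$. Let $X_e$ be the sum of the twists along chain $e$, and $h_e$ the sum of its link frustrations. With $\theta_e=\varphi_{e^+}-\varphi_{e^-}$ we have

$$X_e\equiv\theta_e-\ell_e\pi \pmod{2\pi},\qquad h_e\ge\frac{2X_e^2}{\pi^2\ell_e}.\tag{3}$$

The inequality follows from $1-\cos x\ge 2x^2/\pi^2$ and Cauchy–Schwarz.

Given $X\equiv X_e \pmod{2\pi}$ with $|X|\le\ell_e\pi$, we can *retwist* the chain to $X$. This means moving only its inner nodes so that every link has twist $X/\ell_e$. The frustration of the chain becomes

$$\ell_e\bigl(1-\cos(X/\ell_e)\bigr)\le X^2/(2\ell_e).\tag{4}$$

Let $\psi_e\in[0,\pi]$ be the distance of $\theta_e-\ell_e\pi$ from $2\pi\mathbb Z$. Let $u_e$ be the minimum of $h_e$ for given end phases. Then $u_e\le 2$, and by (3) and (4),

$$\frac{2\psi_e^2}{\pi^2\ell_e}\le u_e\le\frac{\psi_e^2}{2\ell_e}\le\frac{\pi^2}{2\ell_e},\qquad \Phi=\min\sum_e u_e .\tag{5}$$

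We call a chain *excited* if $h_e>\pi^2/(2\ell_e)$. This property can be read off from the link frustrations.

**Examples.** The six-node ring is a single closed chain. The total twists $0$ and $\pm2\pi$ give the values $F=0$ and $F=\frac12$ found in [3]. In a larger network the ends of a chain can move, and an excited chain may unwind by turning one end through a full circle. Winding numbers around cycles do not by themselves prevent this, because they jump when a link passes through $f=2$. Such links occur even in ground states, for example on the diagonal of the four-node diamond [3].

**Results.** We write w.h.p. for "with probability tending to one". Let $\Lambda_0\approx1.793$ be the positive root of $\exp(\Lambda)=1+\Lambda+\Lambda^2$, and put

$$c_0=\frac{\Lambda_0}{1-\exp(-\Lambda_0)}\approx2.151 .$$

**Theorem 1.** *Fix $c>0$, and let $\omega(N)\to\infty$ arbitrarily slowly. Let $G$ be the largest component of a random graph on $N$ nodes, either with link probability $c/N$ or with $\lfloor cN/2\rfloor$ uniformly chosen links. The following statements hold w.h.p.*

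*(a) If $c<1$, then $M(G)=1$.*

*(b) If $c>1$, then*
$$M(G)\ge\exp\frac{(\log N)^2}{\omega(N)},\qquad Q(G)\ge\frac{\log N}{\omega(N)} .$$

*(c) If $1<c<c_0$, then $\exp(aN)\le M(G)\le9^N$ for some $a=a(c)>0$. Moreover, two of the states have values of $F$ that differ by at least $a$.*

The states counted in the lower bounds have pairwise different link frustrations. In particular, no two are mirror images of each other.

Part (b) comes from a result that uses almost nothing about the topology. Recall that the *cycle rank* of a multigraph is the number of edges outside a spanning forest.

**Theorem 2.** *Fix $\mu\in(0,1)$ and $\gamma,\varepsilon>0$. There are $a>0$ and $m_0$ with the following property. Let $B$ be any multigraph with $m\ge m_0$ edges and cycle rank at least $\gamma m$. Form $G$ by choosing the chain lengths independently, with $\mathbb P(\ell_e=\ell)=(1-\mu)\mu^{\ell-1}$. Then, with probability at least $1-\varepsilon$,*
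$$M(G)\ge\exp\bigl(a(\log m)^2\bigr),\qquad Q(G)\ge a\log m .$$

## III. Randomly subdivided networks

In this Section we prove Theorem 2. All limits are taken as $m\to\infty$, uniformly in $B$.

**Stiffness.** Let $V_e(\theta)$ be the minimal total frustration of the links outside chain $e$, subject to $\theta_e=\theta$. For a loop we set $V_e(\theta)=+\infty$ when $\theta\ne0$. This is a zero-temperature cavity function in the sense of [16]. Define the *stiffness*

$$s_e=\max\{V_e(0),V_e(\pi)\}-\min V_e .$$

It depends on the lengths of the other chains, but not on $\ell_e$. We first show that long stiff chains can be excited independently of one another.

**Lemma 2.** *Let $0<\Delta\le1$. Suppose that $k$ selected chains have length at least $\ell$ and stiffness at least $\Delta$. Let $n$ be an integer with $0\le n\le k$ and $125(n+1)\le\Delta\ell$. Then every set of at most $n$ selected chains is the set of excited selected chains in some state. In particular $M\ge\binom kn$. Moreover, $Q\ge n+1$.*

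*Proof.* Let $\Omega=\{H<\Phi+\Delta-\pi^2/(2\ell)\}$. For a selected chain $e$, (5) gives $\Phi\le\min V_e+\pi^2/(2\ell)$. Hence on $\Omega$

$$V_e(\theta_e)+h_e\le H<\min V_e+\Delta .$$

This has two consequences. First, $h_e<1$, so all twists on $e$ lie in $(-\pi/2,\pi/2)$, and $X_e$ is continuous on $\Omega$. Second, $\theta_e$ avoids one of the angles $0,\pi$. By (3), there is a fixed $\alpha_e\in\{0,\pi\}$ such that $X_e\notin\alpha_e+2\pi\mathbb Z$ throughout $\Omega$. The label

$$A(\varphi)=\{e\text{ selected}:X_e>\alpha_e+2\pi\}$$

is therefore locally constant on $\Omega$. Let $\Omega_A$ be the part of $\Omega$ with label $A$.

By convexity of $1-\cos x$ on $[-\pi/2,\pi/2]$, we have $h_e\ge\ell_e(1-\cos(X_e/\ell_e))$ on $\Omega$. It follows that

> $(*)$ if $|X_e|>\pi$, then retwisting $e$ to a value in $[-\pi,\pi]$ strictly lowers $H$.

In particular, every ground state has the empty label.

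Let $|A|\le n$. Starting from a ground state, retwist each $e\in A$ to a value in $(\alpha_e+2\pi,\alpha_e+4\pi)$. By (4), this raises $H$ by at most $25\pi^2n/(2\ell)$, which is less than $\Delta-\pi^2/(2\ell)$. So $\Omega_A$ is nonempty.

The set $\Omega_A$ is open, and it is relatively closed in the sublevel set $\Omega$. Hence $H$ attains its minimum $H_A$ over $\Omega_A$ on a compact set, and Lemma 1 gives a state. In this state, a selected chain $e\notin A$ has $h_e\le\pi^2/(2\ell_e)$, since otherwise retwisting would lower $H$ without changing the label. A chain $e\in A$ has $h_e>8/\ell_e$ by (3), and so is excited.

Finally, $(*)$ gives $H_{A\setminus\{e\}}<H_A$ for $e\in A$. Removing the elements of an $n$-element set one at a time produces $n+1$ different values. ∎

**Frustration of short chains.** It remains to find long stiff chains. The source of stiffness is that the network cannot satisfy all of its short chains.

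**Lemma 3.** *There are $\eta\in(0,1)$ and $\ell_0$, depending only on $\mu$ and $\gamma$, such that w.h.p. every configuration has at least $\eta m/2$ chains with $\ell_e\le\ell_0$ and $\psi_e\ge\pi\eta$.*

*Proof.* Give the backbone nodes labels $\sigma\in\{0,1\}$. Call $e$ *violated* if $\sigma_{e^-}+\sigma_{e^+}+\ell_e$ is odd.

Suppose that some labelling violates exactly the set $Z$. Then on every cycle of $B$, the total length has the same parity as the number of edges in $Z$. Given the lengths on a spanning forest, this fixes the parity of each remaining length. Each parity has probability at most $1/(1+\mu)$, so the event has probability at most $(1+\mu)^{-\gamma m}$.

Choose $\delta\in(0,1/2)$ with $\delta(1+\log(1/\delta))<\gamma\log(1+\mu)$. A union bound over all $Z$ with $|Z|\le\delta m$ shows that w.h.p. every labelling violates more than $\delta m$ edges.

Given any phases, label the nodes by membership in a uniformly random half-circle, as in [17]. Edge $e$ is violated with probability $\psi_e/\pi$. Hence $\sum_e\psi_e>\pi\delta m$, and at least $\delta m/2$ chains have $\psi_e\ge\pi\delta/2$.

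Choose $\ell_0$ with $\mu^{\ell_0}\le\delta/8$. Then w.h.p. at most $\delta m/4$ chains are longer than $\ell_0$. Take $\eta=\delta/2$. ∎

**Stiffness at a given scale.** For an integer $\lambda$, let $S_\lambda$ be the set of chains of length $\lambda$ or $\lambda+1$. Let $p_\lambda=(1-\mu^2)\mu^{\lambda-1}$ be the probability that a given chain belongs to it.

**Lemma 4.** *There are $b>0$ and $\lambda_0$, depending only on $\mu$ and $\gamma$, with the following property. For each fixed $\lambda\ge\lambda_0$, w.h.p. at least $bp_\lambda m$ chains of $S_\lambda$ have $s_e\ge b/\lambda$.*

It is essential that $b$ does not depend on $\lambda$.

*Proof.* Take $\lambda_0>\pi^2\ell_0/\eta^2$, and write $p=p_\lambda$. Consider the following functions of the backbone phases:

$$U=\sum_eu_e,\qquad T=\sum_{e\in S_\lambda}u_e .$$

Put $\Phi'=\min(U+T)$. If $\varphi$ minimizes $U$ and $\varphi'$ minimizes $U+T$, then

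$$T(\varphi')\le\Phi'-\Phi\le T(\varphi).\tag{6}$$

We bound the left side in expectation, and use concentration of the middle term to pass to the right side.

Define $V'_e$ like $V_e$, but for the energy $U+T$. It does not depend on $\ell_e$. Call $e$ *firm* if, for some $\beta\in\{0,\pi\}$,

$$V'_e(\theta)\ge\min V'_e+\eta^2/\ell_0\quad\text{for all $\theta$ within $\eta$ of $\beta$.}\tag{7}$$

Suppose that $\ell_e\le\ell_0$ and $\psi_e(\varphi')\ge\pi\eta$. For $\theta$ within $\eta$ of $\ell_e\pi$, (5) gives

$$V'_e(\theta)+\frac{\eta^2}{2\ell_e}\ge\Phi'\ge\min V'_e+\frac{2\eta^2}{\ell_e}.$$

So $e$ is firm. By Lemma 3, $\sum_e\mathbb P(e\text{ is firm})\ge\eta m/3$ for large $m$.

Now condition on all lengths other than $\ell_e$, and suppose that $e$ is firm with angle $\beta$. With probability at least $(1-\mu)\mu^\lambda\ge p\mu/2$, we have $e\in S_\lambda$ and $\ell_e\pi\equiv\beta$. In that case

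$$\Phi'\le\min V'_e+\pi^2/\lambda<\min V'_e+\eta^2/\ell_0 .$$

Thus (7) forces $\psi_e(\varphi')>\eta$, and (5) gives $u_e(\varphi')\ge\eta^2/(\pi^2\lambda)$. Summing over $e$ and using (6), we obtain

$$\mathbb E(\Phi'-\Phi)\ge\frac{2b_1pm}{\lambda},\qquad b_1=\frac{\mu\eta^3}{12\pi^2}.$$

Changing one length changes $\Phi'-\Phi$ by at most $6$. By the Efron–Stein inequality, its variance is $O(m)$. So w.h.p. $T(\varphi)\ge b_1pm/\lambda$, and also $|S_\lambda|\le2pm$.

The terms of $T(\varphi)$ that are smaller than $b_1/(4\lambda)$ contribute at most $b_1pm/(2\lambda)$. Every term is at most $\pi^2/(2\lambda)$. Therefore at least $b_1pm/\pi^2$ chains of $S_\lambda$ have $u_e(\varphi)\ge b_1/(4\lambda)$.

Finally, $V_e(\ell_e\pi)\ge\Phi\ge\min V_e+u_e(\varphi)$, so $s_e\ge u_e(\varphi)$. Take $b=b_1/\pi^2$. ∎

**Proof of Theorem 2.** Lemma 4 gives only a stiffness of order $1/\lambda$, which is comparable to the cost of exciting the chain. We first improve it by a large factor, and then transfer it to much longer chains.

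*Step 1: choice of scale.* Fix $R>b$ with $256\pi^4/(bR)^2\le\varepsilon/3$, and an integer $t\ge6/(b\varepsilon)$. Fix integers $\lambda_1\ge\lambda_0$ and $\lambda_{i+1}\ge R\lambda_i/b$ for $1\le i<t$. The windows $I_i=[b/\lambda_i,R/\lambda_i)$ are disjoint. Hence for some $i$, depending only on $B$,

$$\sum_e\mathbb P(s_e\in I_i)\le m/t .$$

Write $\lambda=\lambda_i$ and $p=p_\lambda$. Since $s_e$ is independent of $\ell_e$, the expected number of $e\in S_\lambda$ with $s_e\in I_i$ is at most $pm/t$. Markov's inequality and Lemma 4 show that, with probability at least $1-\varepsilon/3-o(1)$,

$$\#\{e\in S_\lambda:s_e\ge R/\lambda\}\ge bpm/2 .\tag{8}$$

*Step 2: transfer to long chains.* Put

$$\ell_*=\Bigl\lceil\frac{\log m}{2\log(1/\mu)}\Bigr\rceil,\qquad p_*=\mathbb P(\ell_e\ge\ell_*)\ge m^{-1/2}.$$

For large $m$ we have $\ell_*>\lambda+1$. Let $g(s)$ be $0$ for $s\le R/(2\lambda)$, be $1$ for $s\ge R/\lambda$, and be linear in between. Define

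$$g_e=g(s_e),\qquad \xi_e=\frac{\mathbf 1\{\ell_e\ge\ell_*\}}{p_*}-\frac{\mathbf 1\{e\in S_\lambda\}}{p},\qquad Y=\sum_e\xi_eg_e .$$

The $\xi_e$ are independent, with $\mathbb E\xi_e=0$, $\mathbb E|\xi_e|=2$ and $\mathbb E\xi_e^2=1/p_*+1/p$.

Fix $e\ne e'$. Let $\bar g_e$ be the value of $g_e$ when $\ell_{e'}$ is replaced by $\lambda$, and define $\bar g_{e'}$ symmetrically. Neither depends on $\ell_e$ or $\ell_{e'}$. Since $g_e$ does not depend on $\ell_e$, nor $g_{e'}$ on $\ell_{e'}$,

$$\mathbb E[\xi_e\xi_{e'}g_eg_{e'}]=\mathbb E\bigl[\xi_e\xi_{e'}(g_e-\bar g_e)(g_{e'}-\bar g_{e'})\bigr].$$

When $\xi_e\xi_{e'}\ne0$, both lengths are at least $\lambda$. By (5), replacing $\ell_{e'}$ by $\lambda$ then changes $V_e$ by at most $\pi^2/(2\lambda)$ at every angle. It changes $s_e$ by at most $\pi^2/\lambda$, and $g_e$ by at most $2\pi^2/R$. Consequently

$$\mathbb EY^2\le m\bigl(\sqrt m+1/p\bigr)+16\pi^4m^2/R^2 .$$

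By Chebyshev's inequality, $|Y|\le bm/4$ with probability at least $1-\varepsilon/3-o(1)$. Together with (8), this gives

$$\sum_{e:\ \ell_e\ge\ell_*}g_e\ge p_*bm/4\ge b\sqrt m/4 .$$

*Step 3: counting.* Put $\Delta=\min\{1,R/(2\lambda_t)\}$, which does not depend on $m$. For large $m$, with probability at least $1-\varepsilon$, there are $k\ge b\sqrt m/4$ chains with length at least $\ell_*$ and stiffness at least $\Delta$.

Apply Lemma 2 with $n=\lfloor\Delta\ell_*/125\rfloor-1$, which is of order $\log m$. We obtain $M\ge(k/n)^n$ and $Q\ge n+1$, as required. ∎

## IV. Frustration states on large random graphs

We now prove Theorem 1. For $c<1$ the largest component is w.h.p. a tree [18], which gives part (a). For $c>1$ we first consider the graph with link probability $c/N$.

**Structure of the giant component.** Let $\mu<1$ solve $\mu\exp(-\mu)=c\exp(-c)$, and put $\Lambda=c-\mu$. Equivalently,

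$$\mu=\frac{\Lambda}{\exp(\Lambda)-1},\qquad c=\frac{\Lambda}{1-\exp(-\Lambda)} .$$

Ding, Lubetzky and Peres [19] describe the giant component by the following model.

1. Draw a Gaussian parameter with mean $\Lambda$ and variance $1/N$. Draw $N$ independent Poisson variables with this parameter, and keep those that are at least $3$, conditioning their sum to be even. Let $B$ be the random multigraph (configuration model) with these degrees.
2. Replace the edges of $B$ by chains with the independent geometric lengths of Theorem 2.
3. Attach to every node an independent Galton–Watson tree with Poisson($\mu$) offspring.

Their theorem states that every graph property holding w.h.p. in this model also holds w.h.p. for the giant component.

The trees can be discarded. The backbone has $m=\Theta(N)$ edges w.h.p. Its degrees are at least $3$, so its cycle rank is at least $m/3$. Theorem 2 applies for every $\varepsilon>0$, and part (b) follows.

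**Cycle flows.** For part (c) we must excite a linear number of chains at once. This costs more energy than Lemma 2 allows. We instead tilt $H$ by a term that is locally constant wherever it is continuous, and check that minimizers avoid its discontinuities.

Fix an integer $D\ge2$. Call a chain *admissible* if it is not a loop, has length at least $2$, and has both ends of degree at most $D$. Put $\ell_1=120D^3$.

**Lemma 5.** *Choose a spanning forest of the subgraph of $B$ formed by the admissible chains. Suppose that $q$ admissible chains outside this forest have length $\ell_1$. Then every subset of these $q$ chains is their excited subset in some state. In particular $M\ge2^q$. Moreover, some state has $H\ge\Phi+q/\ell_1$.*

*Proof.* Let $A$ be a subset of the $q$ chains. Let $C$ be the sum modulo $2$ of their fundamental cycles. It consists of admissible chains, and among the $q$ chains it contains exactly those in $A$. All degrees in $C$ are even, so we can orient $C$ with equal in-degree and out-degree at every node. Measure twists along this orientation, and set

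$$X_C=\sum_{e\in C}X_e,\qquad J=H-\kappa X_C,\qquad\kappa=\frac1{10D^3}.$$

The differences $\theta_e$ sum to zero modulo $2\pi$ over $C$. By (3), $X_C$ takes only finitely many values. It is therefore locally constant on the open set where no link of $C$ has $f=2$. Since twists are taken in $(-\pi,\pi]$, the function $J$ is lower semicontinuous. Its minimizers thus form a nonempty compact set.

*No link of $C$ has $f=2$ at a minimizer of $J$.* Suppose that the link $ij$ does. Name its ends so that $i$ is an inner node of the chain. Then $k_i=2$ and $k_j\le D$, and the other neighbor of $i$ is not $j$. Consider the two moves

$$\varphi_i\mapsto\varphi_i+\tau(1-1/D),\qquad\varphi_j\mapsto\varphi_j-\tau/D,\qquad\tau=\pm\sqrt{6/D}.$$

Each lowers $f_{ij}$ by $1-\cos\tau\ge\tau^2/2-\tau^4/24$. If the phase difference on another link changes by $\pm y$, its frustration rises by at most $y^2/2$ on average over the two signs. Summing over the other links,

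$$\sum y^2\le\tau^2\Bigl[\Bigl(1-\frac1D\Bigr)^2+\frac{D-1}{D^2}\Bigr]=\tau^2\Bigl(1-\frac1D\Bigr).$$

So one of the two moves lowers $H$ by at least

$$\frac{\tau^2}{2D}-\frac{\tau^4}{24}=\frac3{2D^2}.$$

The move affects at most $D+1$ links, so it changes $\kappa X_C$ by at most $2\pi\kappa(D+1)<1/D^2$. Hence it lowers $J$, a contradiction.

*The minimizers give a state.* Fix a value of $X_C$ attained at a minimizer of $J$. Let $\Omega$ be the open set where $X_C$ has this value and no link of $C$ has $f=2$. On $\Omega$, the functions $H$ and $J$ differ by a constant. The minimizers of $H$ on $\Omega$ therefore form a nonempty open and closed subset of the compact set of minimizers of $J$. Lemma 1 gives a state, all of whose points minimize $J$.

*The state determines $A$.* Let $e$ be one of the $q$ chains. If $e\notin A$, retwisting shows that $h_e\le\pi^2/(2\ell_1)$.

If $e\in A$, compare with retwisting $e$ to a value $X$ within $\pi$ of $\kappa\ell_1=12$. By (4),

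$$h_e-\kappa X_e\le\frac{X^2}{2\ell_1}-\kappa X\le\frac{\pi^2-144}{2\ell_1}.$$

Since $h_e\ge0$, we get $X_e\ge(144-\pi^2)/24>5.5$. Then (3) gives $h_e>(\pi^2/2+1)/\ell_1$. So $e$ is excited, and retwisting it to a value in $[-\pi,\pi]$ lowers $H$ by more than $1/\ell_1$. Taking for $A$ all $q$ chains proves the last assertion. ∎

**Percolation of admissible chains.** The limiting degree $d$ in $B$ is Poisson($\Lambda$) conditioned on $d\ge3$, and the sum of the squared degrees is $O(N)$ w.h.p. A direct computation gives

$$\frac{\mathbb E\,d(d-1)}{\mathbb E\,d}=\frac{\Lambda}{1-\mu}.$$

Keep only the chains of length at least $2$. This is bond percolation on $B$ with probability $\mu$. Conditioned on its degrees, the result is again a configuration model [20]. Its limiting degree $d'$ is the binomial thinning of $d$. Thus $\mathbb P(d'=1)>0$, and the ratio above is multiplied by $\mu$. The new ratio exceeds $1$ exactly when $\mu(1+\Lambda)>1$. This is the inequality $\exp(\Lambda)<1+\Lambda+\Lambda^2$, which is equivalent to $c<c_0$.

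Let $\Gamma$ be the generating function of $d'$. Under these conditions we can apply Theorem 2.3 of Janson and Luczak [21]. It gives a unique $z\in(0,1)$ with $\Gamma'(z)=\Gamma'(1)z$. It also states that, per node of $B$, the largest component has asymptotically $1-\Gamma(z)$ nodes and $\frac12\Gamma'(1)(1-z^2)$ edges. The difference between edges and nodes is

$$\int_z^1\bigl(\Gamma'(1)x-\Gamma'(x)\bigr)\,dx>0,$$

where positivity follows from the strict convexity of $\Gamma'$. So w.h.p. the chains of length at least $2$ have cycle rank at least $2\rho N$, for some $\rho>0$.

The expected number of loops in $B$ is bounded. The number of chains with an end of degree above $D$ is $O(N/D)$. Deleting an edge lowers the cycle rank by at most one. Hence, for a large fixed $D$, the admissible chains w.h.p. have cycle rank at least $\rho N$.

Choose the spanning forest using only $B$ and the set of chains of length at least $2$. Given this information, the admissible chains outside the forest have length $\ell_1$ independently, each with probability $(1-\mu)\mu^{\ell_1-2}$. So w.h.p. Lemma 5 applies with $q$ proportional to $N$. Together with (2) and $L=O(N)$, this proves part (c).

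**A fixed number of links.** The simulations in [3] fix the number of links, so we transfer (b) and (c) to that ensemble. In both ensembles there is $\delta>0$ such that w.h.p. the giant component has between $\delta N$ and $(1-\delta)N$ nodes, and all other components have $o(N)$ nodes [18].

In the first ensemble, condition on a given graph in this size range being a component. The number of remaining links is binomial with variance of order $N$. So the total number of links equals $\lfloor cN/2\rfloor$ with conditional probability $O(N^{-1/2})$. The unconditional probability of this event is of order $N^{-1/2}$.

Conditioning on the total therefore multiplies by at most a constant the expected number of components in this size range that violate (b) or (c). That expectation tends to zero, since there are at most $1/\delta$ such components and w.h.p. none. This completes the proof of Theorem 1. ∎

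## V. Discussion and Conclusions

We have proved that multistability is typical of sparse phase-repulsive networks, as the simulations in [3] suggested. It appears together with the giant component and persists at every fixed mean degree above that point. The number of states grows faster than any power of $N$, and the number of values of the total frustration is unbounded. Below $c_0$ the logarithm of the number of states is of order $N$, and the spread of $F$ does not vanish as the network grows.

Theorem 2 shows that the effect does not depend on a tree-like or random backbone. The parameter $\mu$ may be arbitrarily small. Lengthening a small random fraction of the links of a large lattice, or of a complete graph, already yields superpolynomially many states. Theorem 1 also shows that the rank-two relaxation of maximum cut [2] has non-global local optima on supercritical sparse random graphs.

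Several questions remain open. For $c\ge c_0$ there is a gap between our lower bound and the exponential upper bound (2). We expect exponential growth for all $c>1$, but have not proved it. The constant $c_0$ arises only because Lemma 5 routes its flow through links that touch a node of degree two.

Both constructions need long chains, so they do not cover regular graphs, dense graphs, or the preferential attachment network of [3]. Finally, each of our states has a basin of positive volume, but we do not estimate these volumes. They would be needed to decide whether the frustration profile identifies a large network, as also proposed in [3].
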